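\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{Lemma}{Lemma}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{Definition}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ve}{\varepsilon}
\newcommand{\ib}{{\bar\imath}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}
\title[The Arrhenius law and its non-equilibrium correction]{The Arrhenius rate law and its sharp non-equilibrium correction for the homogeneous reactive Boltzmann equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the space homogeneous Boltzmann equation for a hard sphere mixture with a reversible reaction $A_1+A_2\rightleftharpoons A_3+A_4$ of activation energy $E$. We prove that the equilibrium hypothesis of chemical kinetics holds for large $E$. After an initial layer, and uniformly in time, the reaction rate is given by the law of mass action with the Arrhenius constants. The masses and the fixed heat of reaction are arbitrary, and the initial datum need not be close to a Maxwellian.

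More specifically, we find the exact asymptotics of the correction to the rate, a quantity studied by formal expansions since the work of Prigogine and Xhrouet in 1949. For the line-of-centers cross section and equal masses its relative size is an explicit multiple of $(E/T)^{-3/2}e^{-E/3T}$. This is exponentially larger than the value given by any fixed Sonine polynomial approximation. In addition, we show that the hypothesis fails when the heat of reaction is a large multiple of $E$. The gas then ignites in time $O(\sqrt E)$, while the rate equation predicts an exponentially long delay.
\end{abstract}
\maketitle

\section{Introduction}

The collision theory of gas reactions computes a rate constant by averaging a reactive cross section against Maxwellian distributions. If the cross section vanishes below an activation energy $E$, the result is the Arrhenius factor $e^{-E/T}$. The computation rests on the \emph{equilibrium hypothesis} that elastic collisions keep the gas Maxwellian while it reacts. This is not a consequence of the reaction being slow. The reaction acts only on an exponentially small tail of the distribution, it depletes exactly that tail, and a perturbation that is negligible in the bulk may change the rate completely.

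Prigogine and Xhrouet \cite{PX} were the first to ask, on the basis of the Boltzmann equation, whether the hypothesis is correct and how large its error is. They computed the first Chapman--Enskog correction in a low order Sonine polynomial approximation. Prigogine and Mahieu \cite{PM} included the heat of reaction and found that hot products can increase the rate. Present \cite{Pr} treated the line-of-centers cross section, and Shizgal and Karplus \cite{SK} carried the polynomial expansion to higher orders. The role of the products and the validity of the Chapman--Enskog method were examined in \cite{CFP,SN}; see \cite{KS} for more references. Molecular dynamics simulations show ignition delays shorter than those of the rate equation \cite{SR}. All these results are formal or numerical.

On the mathematical side, a kinetic model for reacting mixtures was set up by Rossani and Spiga \cite{RS}. Existence of solutions was studied by Polewczak \cite{Po} and Groppi and Polewczak \cite{GP}, and more recently Bondesan and Tang \cite{BT} obtained explicit spectral gap estimates near chemical equilibrium. Macroscopic equations are usually derived by placing a small factor in front of the reactive collision operator, see for instance \cite{BGS}. That scaling makes the reaction a small perturbation at all velocities, so the question of Prigogine and Xhrouet does not arise. With a fixed cross section and a high threshold, a fast molecule reacts about as often as it scatters. We know of no earlier proof of the equilibrium hypothesis in this regime, nor of a determination of the exponential order of its error.

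\bigskip
In this manuscript we answer both questions for a space homogeneous hard sphere mixture with one reversible bimolecular reaction. We prove that the reaction rate is $1-\eta$ times the mass action rate, and we give $\eta$ explicitly to leading order. It decays like $e^{-\chi E/T}$ up to a power of $E/T$, where $\chi\le1/3$ is determined by the lightest reacting species. We also prove that a restriction on the heat of reaction is necessary.

The main tool is the angular averaged Povzner inequality, due to Bobylev \cite{Bo} and developed in \cite{BGP,GPV,ACGM}, and in \cite{GPC} for mixtures. It says that the gain operator is of lower order than the loss operator in $L^1$ with a Maxwellian weight. Alonso and Gamba \cite{AG} combined it with multiplication by the sign to propagate such weighted bounds for functions that change sign, and we use this technique for the deviation from the Maxwellian. The study of the linearized semigroup in weighted $L^1$ spaces goes back to Arkeryd \cite{Ar} and Mouhot \cite{Mo}, see \cite{BD} for mixtures. The Lyapunov norm in section 5 is of the type used in \cite{GMM}. The new point is the use of two weights. The linear correction is computed with the weight $e^{m_i|v|^2/4T}$, which loses nothing at the relevant saddle point. The solution need not be integrable against this weight, so the nonlinear remainder is estimated with a much weaker one. An elementary inequality between the exponents, \eqref{gap} below, shows that this is enough.

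The paper is organized as follows. Section 2 presents the model and Theorems~\ref{T1} and~\ref{T2}. Section 3 contains the Povzner inequalities and the estimates for the linearized operator. In section 4 we construct the non-equilibrium correction and compute its effect on the rate. Sections 5 and 6 prove the two theorems. The facts on the Cauchy problem and on the non-reacting mixture that we need are collected in Appendix A.

\section{Preliminaries and Main Results}

There are $N\ge4$ species with masses $m_i>0$, and $m_1+m_2=m_3+m_4=:m$. The species $i\geq5$, if any, are inert. For vectors of functions on $\R^3$ we write $(f,\varphi)=\sum_i\int f_i\varphi_i\,dv$, and we set
\[
e_i(v)=\tfrac12m_i|v|^2,\qquad \mu_{ij}=\frac{m_im_j}{m_i+m_j},\qquad \br v=(1+|v|^2)^{1/2}.
\]
The measure $d\sigma$ is the uniform probability on $S^2$. A collision of type $(i,j)\to(k,l)$ with energy release $\Delta$ sends $v,v_*$ to
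\[
v'=G+\frac{m_l|u'|\sigma}{m_k+m_l},\qquad v_*'=G-\frac{m_k|u'|\sigma}{m_k+m_l},
\]
where $G$ is the velocity of the center of mass, $u=v-v_*$, and $\frac12\mu_{kl}|u'|^2=\frac12\mu_{ij}|u|^2+\Delta$. Together with a kernel $\cB(u,\sigma)$ it defines a symmetric bilinear operator $\cC$ by
\[
(\cC(f,g),\varphi)=\frac12\iiint\cB\,(f_ig_{j*}+g_if_{j*})(\varphi_k'+\varphi_{l*}'-\varphi_i-\varphi_{j*})\,d\sigma\,dv_*dv .
\]
The elastic operator $Q$ is the sum of these operators over all ordered pairs $(i,j)\to(i,j)$, with $\Delta=0$ and $\cB=\frac12s_{ij}|u|$, where $s_{ij}=s_{ji}>0$. The reactive operator $R$ is the sum over the two types $(1,2)\to(3,4)$ and $(3,4)\to(1,2)$, with $\Delta=\pm q$ and kernels $\cB_\pm$. The number $q\in\R$ is the heat of reaction. We study the problem
\begin{equation}\label{BE}
\partial_tf=Q(f,f)+R(f,f),\qquad f(0)=f^0 .
\end{equation}

The thresholds are $E_+=E$ and $E_-=E+q$, with $E\ge\max\{1,-2q\}$. Put $\mu_+=\mu_{12}$ and $\mu_-=\mu_{34}$. It is assumed that the reactive kernels have the following properties, with constants $\alpha\ge0$, $s_\pm>0$ and $\beta_0$ that do not depend on $E$.
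\begin{itemize}
\item[\it(i)] With $z=\frac12\mu_\pm|u|^2-E_\pm$,
\[
B_\pm(u):=\int\cB_\pm\,d\sigma=s_\pm|u|\,\frac{\Theta(z)}{z+E_\pm},\qquad \Theta(z)=z^\alpha(z+E)^{1-\alpha}\,\mathbf 1_{z>0}.
\]
\item[\it(ii)] $\cB_\pm$ depends only on $|u|$ and $u\cdot\sigma$, and $0\le\cB_\pm\le\beta_0|u|$.
\end{itemize}
Thus the forward cross section is $s_+(1-2E/\mu_+|u|^2)^\alpha$ above the threshold, and the reverse one is given by microscopic reversibility. The case $\alpha=0$ is the step model of \cite{PX}, and $\alpha=1$ is the line-of-centers model. Isotropic scattering satisfies \textit{(ii)}. We use the index $i$ in $B_i,E_i,s_i$, and in $k_i$ below, for the sign $+$ if $i=1,2$ and for the sign $-$ if $i=3,4$. The reaction partner of $i$ is $\ib$, so that $\bar1=2$, $\bar2=1$, $\bar3=4$, $\bar4=3$.

\begin{Definition}
For $b\ge0$ and $k\in\R$, let $w_b=(e^{be_i})_i$, and let $X_{b,k}$ be the $L^1$ space with norm $\|h\|_{b,k}=(|h|,w_b\br v^k)$. The index $k$ is omitted when it is zero. The subspace $X^0_{b,k}$ consists of those $h$ with
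\[
\int h_i\,dv=0\ \text{ for all }i,\qquad\sum_i\int m_iv\,h_i\,dv=0,\qquad(h,e)=0 .
\]
A solution of \eqref{BE} is a non-negative $f$ that belongs to $C^1([0,\infty);X_{0,k})$ for every $k$ and satisfies \eqref{BE}.
\end{Definition}

The initial datum $f^0\ge0$ does not depend on $E$. It has finite entropy and belongs to $X_b$ for some $b>0$, which may be arbitrarily small. We normalize it to have total number one and zero momentum. Its densities $n_i^0=\int f^0_i$ may vanish, but we assume $n_1^0n_2^0+n_3^0n_4^0>0$, since otherwise nothing reacts. Problem \eqref{BE} has a unique solution by Theorem~\ref{T4}.

\begin{Definition}
The reaction rate is
\[
\cJ(f)=\iint B_+f_1f_{2*}\,dv_*dv-\iint B_-f_3f_{4*}\,dv_*dv ,
\]
and the extent of reaction is $\xi(t)=\int_0^t\cJ(f(s))\,ds$.
\end{Definition}

Let $\lambda=(-1,-1,1,1,0,\dots,0)$ and $T_0=\frac23(f^0,e)$. By the conservation laws, the densities and the temperature of $f(t)$ are
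\[
n_i=n_i^0+\lambda_i\xi,\qquad T=T_0+\tfrac23q\xi .
\]
We regard them as functions of $\xi$, and the same for
\[
\ve=E/T,\qquad\cM_i=(m_i/2\pi T)^{3/2}e^{-e_i/T},\qquad M=(n_i\cM_i)_i .
\]
The rate predicted by the equilibrium hypothesis is
\[
J(\xi)=\cJ(M)=k_+n_1n_2-k_-n_3n_4 ,
\]
with the Arrhenius constants
\begin{equation}\label{k}
\begin{split}
k_\pm(T)&=s_\pm\Big(\frac8{\pi\mu_\pm T^3}\Big)^{1/2}e^{-E_\pm/T}\int_0^\infty\Theta(z)e^{-z/T}dz\\
&=s_\pm\Gamma(\alpha+1)\Big(\frac{8T}{\pi\mu_\pm}\Big)^{1/2}\ve^{1-\alpha}e^{-E_\pm/T}\big(1+O(\ve^{-1})\big).
\end{split}
\end{equation}
The ratio $k_-/k_+$ is a constant multiple of $e^{-q/T}$. In the interior of the admissible interval $\{\xi:n_i\ge0,\ T>0\}$, the function $\log(n_3n_4/n_1n_2)-q/T$ increases from $-\infty$ to $+\infty$. Hence there is a unique interior point $\xi_{eq}$, independent of $E$, such that $J$ has the sign of $\xi_{eq}-\xi$.

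Finally, set
\[
x=\min_{i\le4}\frac{m_i}m\in(0,\tfrac12],\qquad\chi=\frac x{2-x}\in(0,\tfrac13],\qquad S_i=\sum_js_{ij}n_j,
\]
\begin{equation}\label{eta}
\eta=\frac{\Gamma(\alpha+1)(2-x)^{2\alpha+5/2}}{4\sqrt{\pi x}\,(1-x)^2}\;\ve^{-\alpha-1/2}\sum_{i\le4,\ m_i=xm}\frac{s_in_\ib}{S_i}\,e^{-\chi E_i/T}.
\end{equation}
We can now state the main result.

\begin{Theorem}\label{T1}
Fix $q\in\R$ and $f^0$ as above. There are positive constants $a,c,\kappa,C,E_0$ such that for all $E\ge E_0$ and all $t\ge0$ the solution of \eqref{BE} satisfies $C^{-1}\le T\le C$,
\begin{equation}\label{main1}
\|f(t)-M\|_a\le C(e^{-cE}+e^{-\kappa t}),
\end{equation}
and
\begin{equation}\label{main2}
\big|\cJ(f(t))-(1-\eta)J\big|\le C\ve^{-\alpha-3/2}e^{-\chi\ve}|J|+Ce^{-cE-\kappa t}.
\end{equation}
Here $T,M,J,\eta$ and $\ve$ are evaluated at $\xi(t)$.
\end{Theorem}

\begin{Corollary}\label{C1}
Let $\xi_1$ lie strictly between $0$ and $\xi_{eq}$. The first time at which $\xi(t)=\xi_1$ is
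\[
\big(1+O(e^{-cE})\big)\int_0^{\xi_1}\frac{d\xi}{J(\xi)} .
\]
\end{Corollary}

\noindent\textit{Remarks:}
\begin{itemize}
\item The first error term in \eqref{main2} is smaller than $\eta|J|$ by a factor $1/\ve$ as long as the partner of a lightest species has density bounded below. The second one is the initial layer. If $J(0)\neq0$, it becomes negligible after a time of order $E$, whereas the reaction takes a time exponential in $E$.
\item For equal masses $\chi=1/3$. If moreover $\alpha=1$, the constant in \eqref{eta} is $81\sqrt3/(16\sqrt\pi)$. The classical reaction $A+A\rightleftharpoons B+B$ is obtained by giving each species two labels.
\item A Sonine approximation of fixed degree gives a correction equal to $k_\pm$ times a polynomial in finitely many moments of the densities $p_i$ of section 4. These moments grow like powers of $\ve$, so the result is $O(\ve^Ce^{-\ve})$. No such approximation has the right exponential order.
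\end{itemize}

The second result shows that the heat of reaction cannot be allowed to grow freely with $E$. The mechanism is an energy chain in the sense of Semenov \cite{Se}.

\begin{Theorem}\label{T2}
Let $f^0$ be a Maxwellian with $n_1^0,n_2^0>0$ and $n_3^0=n_4^0=0$. There is $\Lambda_0$ with the following property. If $q=\Lambda E$ with $\Lambda\ge\Lambda_0$ fixed, and $E$ is large, then the temperature of the solution of \eqref{BE} reaches the value $E$ before time $C\sqrt E$. The solution of the rate equation $\xi'=J(\xi)$, $\xi(0)=0$, needs a time at least $e^{cE}$ to reach the temperature $2T_0$.
\end{Theorem}

\noindent\textit{Remark:} When $T=E$, the extent is $\xi=3(1-T_0/E)/2\Lambda$, so a fixed fraction of the gas has reacted. We do not determine the ratio $q/E$ at which the hypothesis begins to fail.

\section{Povzner-type inequalities and the linearized operator}

In sections 3 to 5 and in the Appendix, $q$ is fixed, and $c,C$ denote positive constants independent of $E$, $t$ and $\xi$. The following Lemma holds for every type of collision, elastic or reactive.

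\begin{Lemma}\label{L1}
There are numbers $\gamma_p\searrow0$ such that
\begin{equation}\label{P1}
\int\big(e_k(v')^p+e_l(v_*')^p\big)\,d\sigma\le\gamma_p\big(e_i(v)+e_j(v_*)+|q|\big)^p .
\end{equation}
For $w=w_b$, uniformly for $b$ in compact subsets of $(0,\infty)$,
\begin{equation}\label{P2}
|u|\int(w_k'+w_{l*}')\,d\sigma\le C\,w_iw_{j*}\frac{\br{v_*}^2}{\br v},
\end{equation}
and the same holds with $v$ and $v_*$ exchanged in the last fraction.
\end{Lemma}
\begin{proof}
By homogeneity it suffices to prove \eqref{P1} on the compact set of pairs $(G,|u'|)$ with total outgoing energy one. For each such pair, $v'$ and $v'_*$ are non-zero for almost every $\sigma$, so both energies are less than one. The integral is continuous in $(G,|u'|)$ and decreases to zero as $p\to\infty$. Dini's theorem gives \eqref{P1}.

Next, $be_k(v')$ is a constant plus $b\mu_{kl}|u'|\,G\cdot\sigma$, and its maximum over $\sigma$ is at most $b(e_i+e_{j*}+|q|)$. The same is true of $be_l(v_*')$, with the opposite sign. Hence
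\[
\int(w_k'+w_{l*}')\,d\sigma\le Cw_iw_{j*}\min\big\{1,(|u'||G|)^{-1}\big\}.
\]
If $\br v\ge A\br{v_*}$ with $A$ large, then $|u|$, $|u'|$ and $|G|$ are all comparable to $\br v$. Otherwise $|u|\le C\br{v_*}^2/\br v$. In both cases \eqref{P2} follows.
\end{proof}

For $\cC=Q$ or $R$ write $2\cC(F,h)=K^{\cC}[F]h-\omega^{\cC}[F]h$, where the collision frequencies are
\[
\omega^Q_i[F]=\sum_js_{ij}\int|u|F_{j*}\,dv_*,\qquad\omega^R_i[F]=\int B_iF_{\ib*}\,dv_*,
\]
and $\omega^R_i=0$ for inert species.

\begin{Lemma}\label{L2}
For $\cC=Q$ or $R$, uniformly for $b$ in compact subsets of $(0,\infty)$,
\begin{align}
\|K^{\cC}[F]h\|_b&\le C\|F\|_{b,2}\|h\|_{b,-1},\label{B1}\\
\|\cC(f,g)\|_b&\le C\big(\|f\|_{b,1}\|g\|_b+\|f\|_b\|g\|_{b,1}\big).\label{B2}
\end{align}
For fixed $0\le b<b'$,
\begin{equation}\label{B3}
\|R(f,g)\|_{b,2}\le Ce^{-cE}\|f\|_{b'}\|g\|_{b'},\qquad|\cJ(h)|\le Ce^{-cE}\|h\|_{b'}^2 .
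\end{equation}
\end{Lemma}
\begin{proof}
All kernels are at most $C|u|$. The gain terms in $K^\cC$ are bounded by \eqref{P2}. The other term of $K^\cC$ is the loss of the partner, for which we use $|u|\le C\br{v_*}w_i(v)/\br v$. This proves \eqref{B1}. The bound $w'_k+w'_{l*}\le Cw_iw_{j*}$ gives \eqref{B2}. It also gives \eqref{B3}, since $e_i+e_{\ib*}\ge E-|q|$ on the support of $B_i$.
\end{proof}

We now fix the parameters for the proof of Theorem~\ref{T1}. Let $I$ be the set of admissible $\xi$ at distance at most $d_0$ from the segment with endpoints $0$ and $\xi_{eq}$. We take $d_0>0$ so small that $T$ is bounded below on $I$. Then $I$ is compact and $\ve$ is comparable to $E$ on $I$. Define
\[
\Phi(\theta_1,\theta_2)=\Big(\frac{1-x}{\theta_1}+\frac x{\theta_2}\Big)^{-1},\qquad\text{so that}\quad\Phi(\tfrac12,1)=\frac{1+\chi}2 .
\]
The function $\Phi(\theta,1)+\Phi(\frac12-\theta,1-\theta)-\frac{1+\chi}2$ vanishes at $\theta=0$, and its derivative there is
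\[
\frac1{1-x}-\frac{4-3x}{(2-x)^2}=\frac{x(3-2x)}{(1-x)(2-x)^2}>0 .
\]
Let $a_1$ be the exponent in Theorem~\ref{T4}. We can therefore choose $0<a\le a_1/2$ and $\delta>0$ such that, for all $\xi\in I$, the number $\theta=aT$ satisfies $\theta\le1/16$ and
\begin{equation}\label{gap}
\Phi(\theta,1)+\Phi(\tfrac12-\theta,1-\theta)\ge\frac{1+\chi}2+3\delta .
\end{equation}

For $\xi\in I$ let
\[
L=L_\xi=2Q(M,\cdot)=K-\omega,\qquad K=K^Q[M],\quad\omega=\omega^Q[M].
\]
This operator does not depend on $E$. We have $c\br v\le\omega_i\le C\br v$. Since $|v|\le\int|v-v_*|\cM_{j*}\,dv_*\le(|v|^2+C)^{1/2}$, we also have
\begin{equation}\label{om}
\omega_i(v)=S_i|v|\big(1+O(|v|^{-2})\big).
\end{equation}
Some densities may vanish on $I$, so we prove the decay estimate that we need.

\begin{Lemma}\label{L3}
The operator $L_\xi$, with domain $X_{a/2,1}$, generates a semigroup on $X_{a/2}$. There is $\tau>0$ such that for all $\xi,\xi'\in I$
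\[
\|e^{\tau L_\xi}h\|_{a/2}\le\tfrac12\|h\|_{a/2}\quad(h\in X^0_{a/2}),\qquad\sup_{t\le\tau}\|e^{tL_\xi}-e^{tL_{\xi'}}\|\le C|\xi-\xi'| .
\]
\end{Lemma}
\begin{proof}
We first show that $K$ is compact on $X_{a/2}$. Write $Kh=\sum_i\int h_i(v)\mathsf k_i(v)\,dv$. For fixed $v$, the outgoing velocities have densities whenever $v_*$ has one, so $\mathsf k_i(v)\in X_0$. By Galilean invariance, $\mathsf k_i(v)$ is the translate by $v$ of the image of $M(v+\cdot)$ under a fixed bounded operator $X_{0,1}\to X_0$. Hence $v\mapsto\mathsf k_i(v)$ is continuous into $X_0$. It is locally bounded in $X_a$, and so it is continuous into $X_{a/2}$. It follows that $K\mathbf 1_{|v|\le\rho}$ maps the unit ball into the closed absolutely convex hull of a compact set. By \eqref{B1}, the norm of $K\mathbf 1_{|v|>\rho}$ is at most $C/\rho$. Thus $K$ is compact.

The semigroup $e^{-t\omega}$ decays exponentially, so $e^{tL}$ is quasi-compact by Theorem~\ref{T6}(1). The derivatives of a Maxwellian with respect to its densities, mean velocity and temperature lie in $\ker L$. They span a complement of the invariant subspace $X^0_{a/2}$, also when some $n_i$ vanish. Suppose that the restriction of $e^{tL}$ to $X^0_{a/2}$ does not decay exponentially. By Theorem~\ref{T6}(1) its generator has a dual eigenvector with eigenvalue $z$, $\operatorname{Re}z\ge0$. Extending it by zero to the complement, we obtain $\varphi$, not vanishing on $X^0_{a/2}$, such that
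\[
|\varphi|\le Cw_{a/2},\qquad(Lh,\varphi)=z(h,\varphi)\quad\text{for all }h\in X_{a/2,1}.
\]
Since $aT<1$ we may take $h=M\bar\varphi$, which gives
\[
z(M,|\varphi|^2)=-\frac14\sum_{i,j}s_{ij}\iiint|u|M_iM_{j*}\,|\varphi_i'+\varphi_{j*}'-\varphi_i-\varphi_{j*}|^2 .
\]
Both sides must vanish. By Theorem~\ref{T6}(3), on the species with $n_i>0$ the function $\varphi$ agrees with a collision invariant $\varphi^0$ of the whole mixture, and we can take $\varphi^0=0$ if $z\ne0$. Then $\tilde\varphi=\varphi-\varphi^0$ satisfies the same eigenvalue equation. If $n_i=0$, take for $h$ the vector whose only component is $h_i=\cM_i\overline{\tilde\varphi_i}$. We get
\[
z\int\cM_i|\tilde\varphi_i|^2=-\frac12\sum_js_{ij}\iiint|u|\cM_iM_{j*}\,|\tilde\varphi_i'-\tilde\varphi_i|^2 .
\]
The pair $(v,v')$ has an almost everywhere positive density here, so $\tilde\varphi_i$ is constant. Thus $\varphi$ is a collision invariant and vanishes on $X^0_{a/2}$, a contradiction.

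It remains to obtain uniformity in $\xi$. By \eqref{B1}, $K$ is Lipschitz in $\xi$ in operator norm. So is $e^{-t\omega}$, because $|\partial_\xi\omega|\le C\br v$ and $t\br ve^{-ct\br v}\le C$. Duhamel's formula and Gronwall's lemma give the second assertion on every bounded time interval. Consequently each $\xi$ has a neighborhood on which the exponential decay is uniform, and finitely many of these cover $I$.
\end{proof}

The Povzner inequality transfers the resolvent bound to stronger weights.

\begin{Lemma}\label{L4}
Let $\xi\in I$ and $a/2\le b\le1/2T$. Then $L:X^0_{b,1}\to X^0_b$ is bijective, and $\|g\|_{b,1}\le C\|Lg\|_b$ for $g\in X^0_{b,1}$.
\end{Lemma}
\begin{proof}
Let $y\in X^0_b$. By Lemma~\ref{L3} there is a unique $g\in X^0_{a/2,1}$ with $-Lg=y$, and $\|g\|_{a/2}\le C\|y\|_b$. Split $K=K_<+K_>$ with $K_>=K\mathbf 1_{|v|>\rho}$. By \eqref{B1}, we can fix $\rho$ so that $K_>\omega^{-1}$ has norm at most $1/2$ on $X_b$ for all $b$ in the given range. Then
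\[
\omega g=\sum_{n\ge0}(K_>\omega^{-1})^n(y+K_<g)\quad\text{in }X_{a/2}.
\]
Since $\|K_<g\|_b\le C\|g\|_{a/2}$, the series converges in $X_b$ and gives the bound.
\end{proof}

\section{The non-equilibrium correction}

Throughout this section $\xi\in I$ and $E$ is large. For $i\le4$ let
\[
\nu_i(v)=\int B_i(v-v_*)\cM_{\ib}(v_*)\,dv_*,\qquad p_i=\frac{\cM_i\nu_i}{k_i},
\]
and let $p_i=0$ for inert species. Thus $p_i$ is the velocity distribution of the molecules that react in a Maxwellian gas. We have
\begin{equation}\label{ell}
\cJ(M+h)=J+\ell(h)+\cJ(h),\qquad\ell(h)=-\sum_{i\le4}\lambda_in_\ib\int\nu_ih_i\,dv .
\end{equation}

\begin{Lemma}\label{L5}
With $\lambda p=(\lambda_ip_i)_i$, we have $R(M,M)=J\lambda p$ and $\lambda p-\partial_\xi M\in X^0_a$. In addition,
\begin{equation}\label{pa}
\|p\|_a+\|\partial_\xi p\|_a\le Ce^{\ve/8},\qquad|J|+|\partial_\xi J|\le C\ve^2e^{-\ve}.
\end{equation}
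\end{Lemma}
\begin{proof}
Consider the probability measure $k_i^{-1}B_i\cM_i\cM_{\ib*}\,dv\,dv_*$. Under it the variables $G$, $u/|u|$ and $z$ are independent. The first is a centered Gaussian of variance $T/m$, the second is uniform, and the third has density proportional to $\Theta(z)e^{-z/T}$. This description is the same for both directions of the reaction. A reactive collision preserves $G$ and $z$, and by \textit{(ii)} it produces a uniform direction $\sigma$, independent of them. Hence it carries each of the two measures to the other. This proves $R(M,M)=J\lambda p$ and $(\lambda p,e)=q$. So $\lambda p$ and $\partial_\xi M$ have the same densities, momentum and energy.

The expectation of $e^{b(e_i+e_{\ib*})}$ under the same measure is
\[
(1-bT)^{-3}\,\frac{k_i\big(T/(1-bT)\big)}{k_i(T)}\le Ce^{bE}\qquad\text{for }0\le b\le\tfrac32a .
\]
By \eqref{k}, $k_i\le C\ve e^{-\ve}$ and $|\partial_\xi\log k_i|\le C\ve$. The logarithmic derivative in $\xi$ of the density of the measure is therefore at most $C\ve\,e^{a(e_i+e_{\ib*})/2}$. Since $\frac32\theta<\frac18$, \eqref{pa} follows.
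\end{proof}

The next Lemma measures how much a Maxwellian weight gains from the threshold.

\begin{Lemma}\label{L6}
With $\theta=aT$,
\begin{align}
|\ell(h)|&\le Ce^{-(\Phi(\theta,1)-\delta)\ve}\|h\|_a,\label{th1}\\
\|R(M,h)\|_a&\le Ce^{-(\Phi(\frac12-\theta,1-\theta)-\delta)\ve}\|h\|_{1/2T}.\label{th2}
\end{align}
\end{Lemma}
\begin{proof}
Let $x_i=m_i/m\geq x$ and $0<\theta_1\le\theta_2\le1$. By the Cauchy--Schwarz inequality, on the support of $B_i$,
\[
E_i\le\tfrac12\mu_{i\ib}|u|^2\le(\theta_1e_i+\theta_2e_{\ib*})\Big(\frac{1-x_i}{\theta_1}+\frac{x_i}{\theta_2}\Big)\le\frac{\theta_1e_i+\theta_2e_{\ib*}}{\Phi(\theta_1,\theta_2)} .
\]
Apply this to a fraction $1-\delta$ of the exponent below, and use the rest to absorb $|u|$ and to integrate. As $\Phi\le1$, we obtain
\[
\sup_v\int B_i\,e^{-(\theta_1e_i+\theta_2e_{\ib*})/T}dv_*\le Ce^{-(\Phi(\theta_1,\theta_2)-\delta)\ve},
\]
uniformly for $\theta_1$ bounded below. The choice $(\theta,1)$ gives \eqref{th1}. Since
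\[
\|R(M,h)\|_a\le C\sum_{i\le4}\iint B_i|h_i|\cM_{\ib*}\,e^{a(e_i+e_{\ib*})}dv_*dv,
\]
the choice $(\frac12-\theta,1-\theta)$ gives \eqref{th2}.
\end{proof}

For the weight $w_{1/2T}$ we need estimates that do not lose even a power of $\ve$.

\begin{Lemma}\label{L7}
For $i\le4$,
\begin{align}
\sup_v\,\br v^{-1}\nu_ie^{-e_i/2T}&\le C\ve^{-\alpha-1/2}e^{-(1+\chi)\ve/2},\label{S1}\\
\|p\|_{1/2T}&\le Ce^{(1-\chi)\ve/2},\label{S2}\\
\sum_{i\le4}n_\ib\int\frac{\nu_ip_i}{\omega_i}\,dv&=\eta+O(\ve^{-\alpha-3/2}e^{-\chi\ve}).\label{S3}
\end{align}
\end{Lemma}
\begin{proof}
Fix $i$. Put $x_i=m_i/m$, $\ve_i=E_i/T=\ve+O(1)$, and let $V=(2E_i/\mu_{i\ib})^{1/2}$ be the threshold speed. Write $|v|=yV$. After integration over directions, and by \eqref{k},
\begin{equation}\label{Mk}
\begin{split}
\cM_i\,dv&=\frac4{\sqrt\pi}\Big(\frac{\ve_i}{1-x_i}\Big)^{3/2}y^2e^{-\ve_iy^2/(1-x_i)}dy,\\
k_i&=\frac{2s_iV\Gamma(\alpha+1)}{\sqrt\pi}\,\ve^{1/2-\alpha}e^{-\ve_i}\big(1+O(\ve^{-1})\big).
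\end{split}
\end{equation}
Integrating over the direction of $u$, with $|u|=\zeta V$, we find
\[
\nu_i=\frac1y\Big(\frac{\ve_i}{\pi x_i}\Big)^{1/2}\int_1^\infty\zeta B_i(\zeta V)\Big(e^{-\ve_i(\zeta-y)^2/x_i}-e^{-\ve_i(\zeta+y)^2/x_i}\Big)d\zeta .
\]
By \textit{(i)}, $\zeta B_i(\zeta V)=s_iV(2(\zeta-1))^\alpha(1+O(\zeta-1+\ve^{-1}))$ for $1<\zeta\le2$, and it is always at most $CV\zeta^2$. Therefore, uniformly for $y$ in compact subsets of $(0,1)$,
\begin{equation}\label{nu}
\nu_i=\frac{s_iV\Gamma(\alpha+1)}{2\sqrt\pi\,y(1-y)^{\alpha+1}}\Big(\frac{x_i}{\ve}\Big)^{\alpha+1/2}e^{-\ve_i(1-y)^2/x_i}\big(1+O(\ve^{-1})\big).
\end{equation}
On the support of $B_i$ we have $|v_*|\ge V(1-y)_+$. So for all $y$ and any $\delta'\in(0,1)$,
\begin{equation}\label{nu2}
\nu_i\le C_{\delta'}\br v\,e^{-(1-\delta')\ve_i(1-y)_+^2/x_i}.
\end{equation}

The exponential factor in both $\nu_ie^{-e_i/2T}$ and $\cM_i\nu_ie^{e_i/2T}$ is $e^{-\ve_i\Psi}$, and in $\cM_i\nu_i^2$ it is $e^{-2\ve_i\Psi}$, where
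\[
\Psi(y)=\frac{y^2}{2(1-x_i)}+\frac{(1-y)_+^2}{x_i}.
\]
This function is strictly convex, with minimum $1/(2-x_i)$ at the point $y_0=2(1-x_i)/(2-x_i)\in(0,1)$. By \eqref{nu2} with $\delta'$ small, the values of $y$ outside a fixed neighborhood of $y_0$ give exponentially smaller contributions to all three quantities. Inside that neighborhood we use \eqref{Mk} and \eqref{nu}. Since $1/(2-x_i)\ge(1+\chi)/2$ and $\br v$ is comparable to $V$ there, we get \eqref{S1}. The contribution of $p_i$ to \eqref{S2} is at most $C\ve^{1/2}e^{\ve_i}\int e^{-\ve_i\Psi}dy$, which proves \eqref{S2}.

Finally, by \eqref{om}, up to a factor $1+O(\ve^{-1})$ the integral $\int\nu_ip_i/\omega_i$ equals
\[
\frac{s_i\Gamma(\alpha+1)\,x_i^{2\alpha+1}}{2\pi S_i(1-x_i)^{3/2}}\,\ve^{-\alpha}e^{\ve_i}\int\frac{e^{-2\ve_i\Psi(y)}}{y(1-y)^{2\alpha+2}}\,dy,
\]
with integration over the neighborhood of $y_0$. By Laplace's method the last integral is
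\[
\frac{(2-x_i)^{2\alpha+3}}{2(1-x_i)x_i^{2\alpha+2}}\Big(\frac{\pi x_i(1-x_i)}{(2-x_i)\ve}\Big)^{1/2}e^{-2\ve_i/(2-x_i)}\big(1+O(\ve^{-1})\big).
\]
Multiplying by $n_\ib$, we obtain the $i$-th term of \eqref{eta} if $x_i=x$, and an exponentially smaller quantity if $x_i>x$.
\end{proof}

By Lemmas~\ref{L4} and~\ref{L5} there is a unique $g=g_\xi\in X^0_{a,1}$ such that
\begin{equation}\label{g}
-Lg=\lambda p-\partial_\xi M .
\end{equation}
The function $Jg$ is the first Chapman--Enskog correction.

\begin{Theorem}\label{T3}
The map $\xi\mapsto g$ is $C^1$ from $I$ to $X^0_{a,1}$, and
\begin{gather}
\|g\|_{a,1}+\|\partial_\xi g\|_{a,1}\le Ce^{\ve/8},\qquad\|g\|_{1/2T,1}\le Ce^{(1-\chi)\ve/2},\label{g1}\\
\ell(g)=-\eta+O(\ve^{-\alpha-3/2}e^{-\chi\ve}).\label{g2}
\end{gather}
\end{Theorem}
\begin{proof}
By \eqref{B2} and Lemma~\ref{L4}, $L_\xi:X^0_{a,1}\to X^0_a$ is a $C^1$ family of isomorphisms with uniformly bounded inverses and derivatives. Together with \eqref{pa} this gives the regularity and the first bound. The second bound follows from Lemma~\ref{L4} and \eqref{S2}.

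Write \eqref{g} as $g=\omega^{-1}\lambda p+\omega^{-1}(Kg-\partial_\xi M)$. By \eqref{ell} and \eqref{S3}, the first term gives the right side of \eqref{g2}. By \eqref{S1} and \eqref{B1}, the second one contributes at most
\[
C\ve^{-\alpha-1/2}e^{-(1+\chi)\ve/2}\big(\|g\|_{1/2T,-1}+1\big).
\]
To estimate this norm, separate the regions $e_i>E/8$ and $e_i\le E/8$. Since $(1-\chi)/2\ge1/3>3/16$,
\[
\|g\|_{1/2T,-1}+1\le C\ve^{-1}\|g\|_{1/2T,1}+e^{\ve/16}\|g\|_a+1\le C\ve^{-1}e^{(1-\chi)\ve/2}.
\]
This proves \eqref{g2}.
\end{proof}

\section{Proof of Theorem \ref{T1}}

\begin{proof}
By Theorem~\ref{T4} and \eqref{B3}, for all times,
\begin{equation}\label{slow}
\|f(t)\|_{2a}\le C,\qquad|\xi'|=|\cJ(f)|\le Ce^{-cE}.
\end{equation}
As long as $\xi(t)\in I$, write
\[
f=M+h,\qquad h=Jg+r .
\]
The functions $f$ and $M$ have the same densities, momentum and energy, so $r(t)\in X^0_{a,1}$. Moreover $r$ is $C^1$ in time with values in this space. Inserting the decomposition in \eqref{BE}, and using Lemma~\ref{L5} and \eqref{g}, we obtain
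\begin{gather}
\partial_tr=Lr+2R(M,r)+\cE,\label{r}\\
\cE=(J-\cJ(f))\,\partial_\xi M-\cJ(f)\,\partial_\xi(Jg)+2JR(M,g)+(Q+R)(h,h).\notag
\end{gather}

\medskip\noindent\textit{The source term.} Define
\[
\varrho=e^{-(\chi-\Phi(\theta,1)+2\delta)\ve},\qquad W=|J|\varrho .
\]
By \eqref{gap} we have $3\delta\le\Phi(\theta,1)\le2\theta\le1/8$. Hence
\[
e^{-\ve/2}\le e^{-\chi\ve}\le\varrho\le e^{\ve/8},\qquad W\le Ce^{-cE}.
\]
By \eqref{pa} and \eqref{g1},
\begin{equation}\label{Jg}
\|Jg\|_{a,1}+\|\partial_\xi(Jg)\|_a\le Ce^{-\ve/2},\qquad\|Jg\|^2_{a,1}\le C|J|e^{-\ve/2}.
\end{equation}
Assume $\|r\|_a\le1$. From \eqref{ell}, \eqref{B3}, \eqref{th1} and \eqref{Jg},
\begin{equation}\label{rate}
|\cJ(f)-J-J\ell(g)|\le C|J|e^{-\ve/2}+Ce^{-(\Phi(\theta,1)-\delta)\ve}\|r\|_a+Ce^{-cE}\|r\|_a^2 .
\end{equation}
In particular, by \eqref{g2},
\begin{equation}\label{rate2}
|\cJ(f)-J|\le C|J|e^{-\chi\ve}+Ce^{-cE}\|r\|_a .
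\end{equation}
This and \eqref{Jg} control the first two terms of $\cE$. The third term is the critical one. By \eqref{th2}, \eqref{g1} and \eqref{gap},
\[
\|R(M,g)\|_a\le C\exp\Big(-\Big[\Phi(\tfrac12-\theta,1-\theta)-\delta-\frac{1-\chi}2\Big]\ve\Big)\le C\varrho .
\]
For the last term use \eqref{B2} and \eqref{Jg}. Altogether,
\begin{equation}\label{E}
\|\cE\|_a\le CW+C(e^{-cE}+\|r\|_a)\|r\|_{a,1}.
\end{equation}

\medskip\noindent\textit{A Lyapunov norm.} Test \eqref{r} against $w_a\sgn r$. The operator $2R(M,\cdot)$ is not small in $X_a$, but its loss part $-\omega^R[M]$ has a favorable sign, and its remaining part is of lower order by \eqref{B1}. Thus
\[
\frac d{dt}\|r\|_a\le-c\|r\|_{a,1}+C\|r\|_{a,-1}+\|\cE\|_a\le-c_1\|r\|_{a,1}+C_1\|r\|_{a/2}+\|\cE\|_a .
\]
With $\tau$ from Lemma~\ref{L3}, let $|r|_\xi=\int_0^\tau\|e^{sL_\xi}r\|_{a/2}\,ds$. This is a norm on $X_{a/2}$, bounded by $C\|r\|_{a/2}$ and Lipschitz in $\xi$. Its derivative along the flow of $L_\xi$ is $\|e^{\tau L_\xi}r\|_{a/2}-\|r\|_{a/2}$, which is at most $-\frac12\|r\|_{a/2}$ on $X^0_{a/2}$. In this weaker space the reactive term is small by \eqref{B3}. Using also \eqref{slow}, we get for almost every $t$
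\[
\frac d{dt}|r|_{\xi(t)}\le-\tfrac12\|r\|_{a/2}+Ce^{-cE}\|r\|_a+C\|\cE\|_a .
\]
The quantity $\cN=\|r\|_a+2C_1|r|_{\xi(t)}$ is comparable to $\|r\|_a$. By \eqref{E}, there are $\cN_0\in(0,1]$, $\kappa>0$ and $C_2$, independent of $E$, such that for large $E$
\[
\cN'\le-2\kappa\cN+C_2W\qquad\text{as long as }\cN\le\cN_0\text{ and }\xi\in I .
\]
The function $W$ varies slowly. Indeed, its Lipschitz constant in $\xi$ is locally at most $C\ve^3e^{-\ve}\varrho$ by \eqref{pa}, and $|\xi'|\le C(|J|+\cN)$ by \eqref{rate2}. So $|W'|\le Ce^{-cE}(W+\cN)$. With $A=(C_2+1)/\kappa$ we conclude that, for large $E$,
\begin{equation}\label{NW}
(\cN-AW)'\le-\kappa(\cN-AW).
\end{equation}

\medskip\noindent\textit{The initial layer.} Let $F$ be the solution of the non-reacting problem with datum $f^0$, and let $M^0$ be the value of $M$ at $\xi=0$. By Theorem~\ref{T5}, and interpolation with the bound in $X_{2a}$, there is $t_0$ independent of $E$ for which $\|F(t_0)-M^0\|_a$ is as small as we wish. By Theorem~\ref{T4} and the same interpolation, $\|f(t_0)-F(t_0)\|_a\to0$ as $E\to\infty$. By \eqref{slow}, $|\xi|\le Ce^{-cE}$ on $[0,t_0]$. In view of \eqref{Jg}, we can therefore fix $t_0$ so that $\cN(t_0)\le\cN_0/2$ for all large $E$. On $[0,t_0]$ the assertions of the theorem follow from \eqref{slow} and \eqref{pa}.

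\medskip\noindent\textit{Conclusion.} Consider the maximal interval starting at $t_0$ on which $\cN\le\cN_0$ and $\xi\in I$. On it, \eqref{NW} gives
\begin{equation}\label{N}
\cN(t)\le AW(t)+\tfrac12\cN_0e^{-\kappa(t-t_0)}\le\tfrac34\cN_0 .
\end{equation}
By the definition of $\varrho$,
\[
e^{-(\Phi(\theta,1)-\delta)\ve}\,W=|J|e^{-(\chi+\delta)\ve},\qquad W^2\le C|J|e^{-\ve/2}.
\]
Inserting \eqref{N} in \eqref{rate} and using \eqref{g2}, we obtain \eqref{main2}. Estimate \eqref{main1} follows from \eqref{N} and \eqref{Jg}.

Now \eqref{main2} says that $\xi'$ is a positive multiple of $J(\xi)$ plus $O(e^{-cE-\kappa t})$. Since $J$ has the sign of $\xi_{eq}-\xi$, the distance from $\xi(t)$ to the segment between $0$ and $\xi_{eq}$ stays below $Ce^{-cE}\le d_0/2$. Also $\xi(t)$ is always admissible. Neither constraint is ever saturated, so the interval is $[t_0,\infty)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
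Assume $\xi_{eq}>0$, the other case being the same. On $I\cap(-\infty,\xi_1]$ the ratio $J/k_+$ is positive and independent of $E$. So $J\ge e^{-CE}$ and $|\partial_\xi\log J|\le CE$ there. Let $\mathcal T(\xi)=\int_0^\xi d\xi'/J(\xi')$. Until $\xi$ reaches $\xi_1$, \eqref{main2} gives
\[
\frac d{dt}\mathcal T(\xi(t))=1+O(e^{-cE})+O\big(e^{-cE-\kappa t}/J(\xi(t))\big).
\]
Choose $C_3$ so that $1/J\le e^{\kappa t/2}$ for $t\ge C_3E$. For $t\le C_3E$, \eqref{slow} shows that $J(\xi(t))$ is comparable to $J(0)$. Hence
\[
\mathcal T(\xi(t))=t\big(1+O(e^{-cE})\big)+O\big(e^{-cE}/J(0)\big).
\]
In particular $\xi_1$ is reached. Since $\mathcal T(\xi_1)\ge c/(EJ(0))$, the result follows after decreasing $c$.
\end{proof}

\section{Proof of Theorem \ref{T2}}

\begin{proof}
For $T\le2T_0$ we have $J\le k_+\le CEe^{-E/2T_0}$, and the value $T=2T_0$ corresponds to $\xi=3T_0/2q$. This proves the assertion on the rate equation.

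For the Boltzmann equation we construct a bounded observable that grows exponentially. Constants $c,C,A_j$ are now independent of $E$, of $\Lambda$, and of the parameters $\beta,H$ below. Let $t_*\le\infty$ be the first time at which $T=E$, and let $t<t_*$. The kinetic energy is at most $3E/2$, and $n_3=n_4=\xi\le3/2\Lambda$. Therefore
\[
(f,|v|)\le C\sqrt E,\qquad\int(f_3+f_4)|v|\,dv\le C\sqrt{E/\Lambda}.
\]
If $\Lambda$ is large, each of $f_1,f_2$ has mass at least $c$ in a ball $|v|\le A_0\sqrt E$. We call such velocities slow.

Choose $V_1=A_1\sqrt E$, with $A_1>A_0$ so large that $B_+(v-v_*)\ge c|v|$ whenever $|v|\ge V_1$ and $v_*$ is slow. In an elastic collision,
\[
v'=v+\frac{m_j}{m_i+m_j}(|u|\sigma-u).
\]
So we can choose $V_2=A_2\sqrt E\geq 2V_1$ such that $|v'|\ge V_1$ whenever $v$ is slow, $|v_*|\ge V_2$ and $\sigma\cdot u\le0$. Define
\[
\varphi_1=\varphi_2=\mathbf 1_{|v|\ge V_1},\qquad\varphi_3=\varphi_4=\beta\min\{\log_+(|v|/V_2),H\},
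\]
and $\varphi_i=0$ for inert species. Let $Z=(f,\varphi)$ and
\[
P_1=\int_{|v|\ge V_1}(f_1+f_2)|v|\,dv,\qquad P_2=\int_{|v|\ge V_2}(f_3+f_4)|v|\,dv .
\]

By symmetry, the elastic part of $Z'$ is
\[
\sum_{i,j}s_{ij}\iiint|u|f_if_{j*}(\varphi_i'-\varphi_i)\,d\sigma\,dv_*dv .
\]
In the terms $i=1,2$ the loss is at most $CP_1$, and slow reactants hit by fast products give a gain of at least $cP_2$. In the terms $i=3,4$ we have
\[
\varphi_i'-\varphi_i\ge-\beta\,\mathbf 1_{|v|\ge V_2}\log_+(|v|/|v'|).
\]
Under $d\sigma$, the variable $|v'|^2$ is uniform on a subinterval of $[0,\infty)$ that contains $|v|^2$. Hence $\int\log_+(|v|/|v'|)\,d\sigma\le\frac12$, and these terms contribute at least $-C\beta P_2$.

In the forward reaction the loss is at most $CP_1$. One of the two products always has energy at least $\Lambda E/2$. If $\Lambda$ is large in terms of $H$, this product has $\varphi=\beta H$. Reactions of a fast reactant with a slow one thus give a gain of at least $c\beta HP_1$. In the reverse reaction the loss is at most
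\[
C\beta H\int_{|v|\ge V_2}(f_3+f_4)\big(\xi|v|+\sqrt{E/\Lambda}\,\big)dv\le C\beta H\Lambda^{-1/2}P_2 .
\]
Adding these estimates,
\[
Z'\ge(c\beta H-C)P_1+(c-C\beta-C\beta H\Lambda^{-1/2})P_2 .
\]
Fix $\beta$ small, then $H$ large, and then $\Lambda_0$ large, so that both coefficients are bounded below by a positive constant. Then $Z'\ge c'\sqrt E\,Z$ on $[0,t_*)$ with $c'>0$. On the other hand $Z\le1+\beta H$, and $Z(0)\ge e^{-CE}$ because $f^0$ is a Maxwellian. Therefore $t_*\le C'\sqrt E$.
\end{proof}

\appendix
\section{Facts on the Cauchy problem and on the non-reacting mixture}

The first two theorems are of a classical type. We include proofs because we need uniformity in $E$ and allow vanishing densities. The moment argument follows \cite{Bo,ACGM,GPC}, and the stability estimate follows \cite{MW}.

\begin{Theorem}\label{T4}
Problem \eqref{BE} has a unique solution $f$. There are $a_1>0$ and $C$, independent of $E$, such that $\sup_t\|f(t)\|_{a_1}\le C$, and $f\in C^1([0,\infty);X_{b,k})$ for all $b<a_1$ and all $k$. The same holds for the solution $F$ of the problem with $R=0$, and
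\[
\|f(t)-F(t)\|_{0,2}\le Ce^{Ct-cE}.
\]
\end{Theorem}
\begin{proof}
Multiply all kernels by $\min\{1,U/|u|\}$. The truncated operators are bounded on each $X_b$. So the truncated problem has a local non-negative solution, with total number one and bounded kinetic energy. Let $\vartheta=\min\{\br v,U\}$. The kernels are at most $C(\vartheta+\vartheta_*)$, and the elastic collision frequency is at least $c\vartheta-C$. For $\varphi\ge0$ this gives
\[
\frac d{dt}(f,\varphi)\le-c(f,\vartheta\varphi)+C(f,\varphi)+C\sum\iiint f_if_{j*}(\vartheta+\vartheta_*)(\varphi_k'+\varphi_{l*}'),
\]
where the sum is over the types of collision. From now on $U$ is larger than a fixed constant.

Take $\varphi=(e_i^p)_i$ with $p\ge2$ an integer, and put $\bar e_i=1+|q|+e_i$. Use \eqref{P1} and the inequality
\[
(\bar e+\bar e_*)^p\le\bar e^p+\bar e_*^p+C_p(\bar e^{p-1}\bar e_*+\bar e\,\bar e_*^{p-1}).
\]
The sum is then at most $C\gamma_p(f,\vartheta\varphi)+C_p(f,\bar e^{p-1/2})$. For large $p$ we deduce $\frac d{dt}(f,\varphi)\le-(f,\varphi)+C_p$. So all polynomial moments are bounded uniformly in $t$, $U$ and $E$.

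Now take $\varphi=w_b$ with $b\le1$. Summing \eqref{P1} in the exponential series gives, for any $p$,
\[
\int(w_k'+w_{l*}')\,d\sigma\le C\gamma_pw_iw_{j*}+2\sum_{n<p}\frac{b^n}{n!}(\bar e_i+\bar e_{j*})^n .
\]
Hence $Y=(f,w_b)$ satisfies
\[
Y'\le-(c/2-C\gamma_pY)(f,\vartheta w_b)+C'+bC_p ,
\]
with $c,C,C'$ independent of $b$ and $p$. Let $Y_*=2+4(C'+1)/c$. Choose $p$ with $C\gamma_pY_*\le c/4$, and then $b=a_1$ with $bC_p\le1$ and $Y(0)\le2$. Then $Y'<0$ whenever $Y=Y_*$. So $Y\le Y_*$ and the truncated solution is global.

The function $\psi_i=\bar e_i-\lambda_iq/4$ is conserved in every collision and is comparable to $\br v^2$. For $f,\tilde f\ge0$ and $\cC=Q$ or $R$, this implies
\[
\big(\cC(f,f)-\cC(\tilde f,\tilde f),\,\psi\sgn(f-\tilde f)\big)\le C\|f+\tilde f\|_{0,3}\|f-\tilde f\|_{0,2}.
\]
Gronwall's lemma gives uniqueness. The truncated solutions satisfy \eqref{BE} with an error $O(1/U)$ in $X_{0,2}$, so the same estimate shows that they converge as $U\to\infty$. By interpolation the limit is continuous in $X_{b,k}$ for $b<a_1$, and then it is $C^1$ by \eqref{BE}. All of this applies when $R=0$. Finally, by \eqref{B3}, $f$ solves the non-reacting equation with an error $O(e^{-cE})$ in $X_{0,2}$, which gives the last assertion.
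\end{proof}

\begin{Theorem}\label{T5}
Let $M^0$ be the Maxwellian with densities $n_i^0$, zero mean velocity and temperature $T_0$. There are times $t_n\to\infty$ such that $\|F(t_n)-M^0\|_0\to0$.
\end{Theorem}
\begin{proof}
Let $P=(F_iF_{j*})_{ij}$, and let $\mathcal AP=(\int F_i'F_{j*}'\,d\sigma)_{ij}$. The operator $\mathcal A$ is the conditional expectation given $(i,j,G,|u|)$. Set $\mathcal H(F)=(F,\log F)$ and
\[
D(F)=\sum_{i,j}s_{ij}\iint|u|\big(\sqrt{P_{ij}}-\sqrt{(\mathcal AP)_{ij}}\big)^2dv_*dv .
\]
An explicit Euler step of small length $\tau$ for the truncated equation replaces $F$ by the marginal of $(1-\tau\mathsf b)P+\tau\mathsf b\,\mathcal AP$, where $\mathsf b=s_{ij}\min\{|u|,U\}$. By subadditivity and convexity of the entropy, this step lowers $2\mathcal H$ by at least $\tau\sum\iint\mathsf bP\log(P/\mathcal AP)$. This is at least $\tau$ times the truncated version of $D$. Letting $\tau\to0$ and then $U\to\infty$, lower semicontinuity gives the $H$ theorem
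\[
\mathcal H(F(t))+\frac12\int_0^tD(F(s))\,ds\le\mathcal H(f^0).
\]

Choose $t_n\to\infty$ such that $D(F(t_n))\to0$ and, by the Dunford--Pettis theorem, $F(t_n)$ converges weakly in $L^1$. By the Cauchy--Schwarz inequality, $|u|(P-\mathcal AP)\to0$ in $L^1$ along this sequence. The weak limit thus satisfies $P=\mathcal AP$. By Theorem~\ref{T6}(3) and the conservation laws it is $M^0$.

Fix $i$ with $n_i^0>0$, and put $Q^+(G,G)=\iint|u|G'G_*'\,d\sigma\,dv_*$ for a function $G$ of this species. Along the sequence,
\[
Q^+(F_i,F_i)-F_i\,(|\cdot|*F_i)\to0\quad\text{in }L^1 .
\]
The functions $\min\{F_i,\rho\}\mathbf 1_{|v|\le\rho}$ approximate $F_i$ in $L^1(\br v\,dv)$ as $\rho\to\infty$, uniformly in $n$. For fixed $\rho$ their gain terms have bounded support and are bounded in $\dot H^1$ by Theorem~\ref{T6}(2). Hence $Q^+(F_i,F_i)$ is relatively compact in $L^1$. Since $|\cdot|*F_i\to|\cdot|*M^0_i\ge c$ locally uniformly, and the tails of $F_i$ are uniformly small, $F_i(t_n)$ is relatively compact in $L^1$. The convergence is therefore strong.
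\end{proof}

We end with the published results used above.

\begin{Theorem}\label{T6}
\leavevmode
\begin{itemize}
\item[\it(1)] \cite[Section V.3]{EN} If the generator of an exponentially stable $C_0$ semigroup is perturbed by a compact operator, the new semigroup is quasi-compact. The generator of a quasi-compact semigroup has finitely many spectral values with $\operatorname{Re}z\ge0$, and they are poles of the resolvent of finite multiplicity. If there are none, the semigroup is exponentially stable.
\item[\it(2)] \cite{BoD}, following \cite{Li}. The hard sphere gain operator in $\R^3$ satisfies $\|Q^+(G,G)\|_{\dot H^1}\le C\|\br v^2G\|_{L^2}^2$.
\item[\it(3)] \cite[Chapter 3]{CIP} For one species, the measurable collision invariants are the linear combinations of $1$, $v$ and $|v|^2$. A non-zero $G\ge0$ with finite mass and energy and with $G'G_*'=GG_*$ almost everywhere is a Maxwellian.
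\end{itemize}
\end{Theorem}

For a mixture, apply item \textit{(3)} to each species that is present and insert the result in the relation for two different species. It follows that the invariants are $c_i+m_i\mathbf b\cdot v+c_0e_i$ with common $\mathbf b$ and $c_0$, and that the Maxwellians have a common mean velocity and temperature.

\end{document}
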